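\documentclass[a4paper,11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\val}{val}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\Q{\mathbf{Q}}
\def\LL{\mathbb{L}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\fo{\mathfrak{o}}
\def\Kb{\overline{K}}
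\newcommand{\git}{/\!\!/}
\newcommand{\mot}{\psi_f^{\mathrm{mot}}}
\newcommand{\tw}{\mathrm{tw}}

\title{\bf Monodromy Zeta Function and Motivic Milnor Fiber for Resolutions with Reductive Quotient Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mart\'{\i}n-Morales extended A'Campo's formula to resolutions with abelian quotient singularities whose local groups preserve each branch of the divisor. We remove both restrictions: the local groups may be any reductive groups, finite or not, and they may permute the branches. For algebraic resolutions we lift the formula to the Grothendieck ring of varieties, and we recover the monodromy on each integral cohomology group of the Milnor fiber. An example shows that reductivity cannot be dropped.
\end{abstract}

\section*{Introduction}

A resolution of singularities reduces the study of the monodromy to a computation with monomials. The more singularities one tolerates in the resolved space, the smaller the resolution can be and the more germs have one. It is natural to ask which singularities can be tolerated without losing a closed formula.

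Let $(M,0)$ be a reduced analytic germ of pure dimension and let $f:(M,0)\to(\C,0)$ be a function whose zero set $H$ is nowhere dense. Write $F$ for its Milnor fiber and $h$ for the monodromy, and put
$$
\Lambda(h^j)=\sum_q(-1)^q\tr\big(h^j\mid H^q(F,\C)\big),\qquad
Z(t)=\prod_q\det\big(\id-th\mid H^q(F,\C)\big)^{(-1)^q}.
$$
Let $\pi:X\to M$ be a proper map which is an isomorphism over $M\setminus H$, and set $g=f\circ\pi$ and $E=\pi^{-1}(0)$. A'Campo~\cite{ACampo} computed these invariants when $X$ is smooth and $g$ is locally a monomial. After the work of Veys on curves~\cite{Veys}, Mart\'{\i}n-Morales~\cite[Th.~2.8]{MM} treated \emph{embedded $\Q$-resolutions}. For these, $g$ is locally a monomial $x_1^{m_1}\cdots x_k^{m_k}$ on the quotient of $\C^{n+1}$ by a finite abelian group acting diagonally. His formula reads
\begin{equation}\label{abelian}
Z(t)=\prod_{S\,:\,k=1}\big(1-t^{m_1/\ell}\big)^{\chi(S)},
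\end{equation}
where $S$ runs over the strata of $E$ lying on a single branch and $\ell$ is the order of the character by which the local group acts on $x_1$. He also showed that a double point on the non-abelian quotient $D_4$ has a non-trivial zeta function, so that~\eqref{abelian} does not extend to all quotient singularities~\cite[\S5]{MM}.

Several other results go in the same direction. For an arbitrary modification, $Z(t)$ is a product of local zeta functions which remain to be computed~\cite{GLM97,Dimca}. Gusein-Zade, Luengo and Melle-Hern\'andez gave equivariant A'Campo formulas for an action of a finite group, using resolutions whose isotropy groups preserve every branch~\cite{GLM08,GLM12,GZ}. Functions on toric varieties are studied in~\cite{MT}. Embedded $\Q$-resolutions have been used to compute mixed Hodge structures~\cite{MM16}, motivic zeta functions~\cite{LMVV} and Igusa zeta functions~\cite{NY}, always with abelian local groups. The formula of Denef and Loeser for the motivic Milnor fiber~\cite{DL} extends to log smooth models~\cite{BN} and is compatible with quotients by free actions of finite groups~\cite{Bittner}. On the other hand, local groups that permute the branches do arise in the recent resolution algorithms that preserve normal crossings~\cite{AT,BB,Wlo}.

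In this paper the local groups are arbitrary reductive groups, with no condition on their action on the branches. Every regular function on a reductive quotient of a smooth affine variety has such a resolution, whereas an embedded $\Q$-resolution can exist only if $M\setminus H$ has abelian quotient singularities. We prove three results.
\begin{enumerate}
\item Theorem~\ref{main} is a closed formula for $\Lambda(h^j)$ and $Z(t)$. For finite groups, abelian or not, a multiple point has a non-trivial local factor if and only if some element permutes all its branches in one cycle (Corollary~\ref{criterion}).
\item Theorem~\ref{motivic} is a formula for the motivic Milnor fiber in terms of an algebraic resolution of this kind. It holds in the Grothendieck ring of varieties with $\hat\mu$-action, without inverting the class $\LL$ of the affine line. The averaging argument used in cohomology is not available there: even for a linear action of a finite group, $[V/G]$ can differ from $\LL^{\dim V}$, see~\cite{Ekedahl}.
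\item Theorem~\ref{integral} builds from an algebraic resolution a compact space that carries the groups $H^q(F,\Z)$ together with their monodromy.
\end{enumerate}

The paper is arranged as follows. In \S\ref{prelim} we define the resolutions, prove that they exist, and give a normal form along their strata. The two formulas are proved in \S\ref{proofs} and illustrated in \S\ref{examples}. The integral monodromy is the subject of \S\ref{sec_integral}. In \S\ref{why} we show that the formula fails for a unipotent group.

Varieties are reduced, possibly reducible, and complex unless otherwise stated. Reductive groups need not be connected, and $G^\circ$ is the identity component of $G$. We write $\zeta_e=\exp(2\pi\sqrt{-1}/e)$ and $|m|=m_1+\dots+m_k$.

\section{Preliminaries}\label{prelim}

\subsection{Normal crossings on reductive quotients}

Let a reductive group $G$ act on an affine variety $Y$, with quotient map $q:Y\to Y\git G=\Spec\cO(Y)^G$. Each fiber of $q$ contains exactly one closed orbit. If $C,C'\subset Y$ are closed and $G$-stable, then $q(C)=C\git G$ is closed and $q(C\cap C')=q(C)\cap q(C')$. A \emph{good quotient} is a morphism that has this form over every affine open subset of its target. We shall use Luna's fundamental lemma.

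\begin{theo}[\cite{Luna}]\label{luna}
Let $Y'\to Y$ be an equivariant morphism of smooth affine $G$-varieties. Assume that it is \'etale along a closed orbit and maps this orbit injectively onto a closed orbit. Then, near the corresponding point, $Y'\git G\to Y\git G$ is \'etale and $Y'$ is the pull-back of $Y$.
\end{theo}

\begin{defi}
Let $g$ be an analytic function on $X$ vanishing at $x$. A \emph{chart} at $x$ consists of a representation $V$ of a reductive group $G$, a $G$-invariant monomial $x^m=x_1^{m_1}\cdots x_k^{m_k}$ in independent linear forms on $V$, with $k\geq1$ and all $m_i\geq1$, and an isomorphism of germs $(X,x)\cong(V\git G,0)$ that identifies $g$ with $x^m$.
\end{defi}

By unique factorization, $G$ permutes the \emph{branches} $\{x_i=0\}$. Their intersection $W$ has a stable complement, so $V=\C^k\oplus W$, where $G$ acts on $\C^k$ by monomial matrices and $G^\circ$ by diagonal ones. We attach to the chart the data
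$$
\Gamma=G/G^\circ,\qquad L=\{a\in\Z^k\mid x^a\text{ is $G^\circ$-invariant}\},\qquad r=\operatorname{rank}L,
$$
$$
e=\gcd(m_1,\dots,m_k),\qquad v=m/e .
$$
The character group of $G^\circ$ is torsion free, so $L$ is saturated and $v\in L$. The finite group $\Gamma$ acts on $L$ by permuting the coordinates, and it fixes $v$. For $\gamma\in\Gamma$ define $\varepsilon(\gamma)\in\mu_e$ and $\delta(\gamma)\in\Z$ by
$$
\gamma^*x^v=\varepsilon(\gamma)\,x^v,\qquad \delta(\gamma)=\det\big(\id-\gamma\mid L/\Z v\big).
$$
Since $\gamma$ has finite order, $\delta(\gamma)=\delta(\gamma^{-1})\geq0$, and $\delta(\gamma)>0$ if and only if $L^\gamma=\Z v$. If $G$ is finite, then $L=\Z^k$ and $\delta(\gamma)$ is the value at $t=1$ of $\prod_i(1-t^{c_i})/(1-t)$, where the $c_i$ are the lengths of the cycles of $\gamma$ on the branches. In that case
\begin{equation}\label{cycle}
\delta(\gamma)=k\ \text{ if $\gamma$ acts as a $k$-cycle},\qquad \delta(\gamma)=0\ \text{ otherwise}.
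\end{equation}

\subsection{Reductive resolutions}

\begin{defi}\label{def_res}
A \emph{reductive resolution} of $f$ is a proper analytic map $\pi:X\to M$ which is an isomorphism over $M\setminus H$, such that $g=f\circ\pi$ has a chart at every point of $E$.

It is called \emph{algebraic} if $M,f,X,\pi$ are algebraic and a Zariski neighborhood of $E$ is a good quotient $Y\git G$, where $G$ is reductive, $Y$ is smooth, and the divisor of $g$ on $Y$ has normal crossings, not necessarily simple.
\end{defi}

Embedded $\Q$-resolutions are reductive resolutions. In the algebraic case the existence of charts follows from the other conditions, by Proposition~\ref{normal_form} below.

\begin{prop}\label{existence}
\begin{enumerate}
\item Let $M=Y_0\git G$, with $Y_0$ smooth affine and $G$ reductive. Every regular function $f$ on $M$ with nowhere dense zero set has an algebraic reductive resolution.
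\item A reductive resolution is algebraic as soon as $M,f,X,\pi$ are algebraic and the groups of its charts are finite.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Functorial principalization~\cite[Ch.~3]{Kollar} gives a composition $Y_1\to Y_0$ of blow-ups with smooth $G$-stable centers over $\{f=0\}$, such that the divisor of $f$ on $Y_1$ has normal crossings. Some $G$-stable divisor $A$ supported over $\{f=0\}$ is ample on $Y_1$. The variety $X=\Proj\bigoplus_n H^0(Y_1,nA)^G$ is projective over $M$ and is a good quotient of the semistable locus $Y\subset Y_1$. Outside $\{f=0\}$ the bundle $\cO(A)$ is equivariantly trivial, so $X\to M$ is an isomorphism over $M\setminus H$.

(2) Consider a chart, with $G\subset GL(V)$ finite, and let $R\subset G$ be the subgroup generated by the reflections. A reflection acts trivially on $\C^k$ or on $W$, so $R$ is the product of a reflection group of $W$ and a monomial reflection group of $\C^k$. After rescaling the coordinates, the latter is a product of Shephard--Todd groups $G(b,p,l)$ acting on disjoint blocks of coordinates. One of the basic invariants of $G(b,p,l)$ is a power of the product of its $l$ coordinates~\cite{ST}. Hence $V'=V/R$ is smooth, the divisor of $x^m$ on $V'$ has normal crossings, and $G'=G/R$ acts on $V'$ freely in codimension one.

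By Artin approximation~\cite[Cor.~2.6]{Artin}, after shrinking $X$ around $E$, the pair $(X,g)$ is \'etale locally isomorphic to such pairs $(V/G,x^m)$. Let $Y$ be the relative spectrum over $X$ of the direct image of the structure sheaf of the frame bundle of the smooth locus of $X$. This construction commutes with \'etale base change. For $V/G=V'/G'$ it gives, by normality, the quotient of the frame bundle of $V'$ by the free action of $G'$. Thus $Y$ is a smooth variety, the divisor of $g$ on $Y$ has normal crossings, and $X=Y\git GL_{\dim X}$.
\end{proof}

\subsection{A normal form along a stratum}

An identity in the Grothendieck ring cannot be checked at closed points. We therefore need a version of charts in families.

\begin{defi}\label{def_model}
A \emph{model} consists of a reductive group $G$, a $G$-vector bundle $N\to P$, and an invariant regular function $g$ on $N$, subject to the following conditions.
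\begin{enumerate}
\item The variety $P$ is smooth, connected and affine, and all its orbits are closed.
\item One has $N=N_1\oplus\dots\oplus N_k\oplus W$, where $G$ preserves $W$ and permutes the line bundles $N_i$. Locally on $P$, the function $g$ is a unit of $P$ times $x^m$, where $x_i$ is a linear coordinate on $N_i$.
\item The lattice $L$ of the chart given by the stabilizer $G_p$ acting on the fiber $N_p$ does not depend on $p\in P$. On
$$U=(N_1\oplus\dots\oplus N_k)\setminus\{g=0\}$$
there are $G^\circ$-invariant units $y_1,\dots,y_r$, homogeneous for the action of $(\C^*)^k$, whose degrees $a_1,\dots,a_r\in L$ form a basis of $L\otimes\QQ$.
\end{enumerate}
It is a model of $(X,g)$ \emph{along} a locally closed subvariety $S$ if there are \'etale maps $X\leftarrow X'\to N\git G$, compatible with the functions, and a closed subvariety of $X'$ which is mapped isomorphically onto $S$ and onto $P\git G$.
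\end{defi}

If $S$ is a point, then $P$ is one orbit, $N\git G=N_p\git G_p$, and the model gives a chart.

\begin{prop}\label{normal_form}
Let $X=Y\git G$ be a good quotient of a smooth variety, and let $g$ be a regular function on $X$ whose divisor on $Y$ has normal crossings. Every irreducible subvariety $S\subset g^{-1}(0)$ has a dense open subset along which $(X,g)$ has a model.
\end{prop}

\begin{proof}
Let $\eta$ be the generic point of $S$. We may replace $X$ by an affine \'etale neighborhood of $\eta$ with the same residue field, $Y$ by its pull-back, and $S$ by the closure of the chosen point over $\eta$. \emph{Shrinking} means doing this with a Zariski neighborhood.

Let $P\subset Y$ be a minimal closed $G$-stable subset with image $S$. By minimality, the image of the singular locus of $P$ misses $\eta$, and so does the image of the union of the orbits of $P$ of non-maximal dimension. After shrinking, $P$ is smooth and its orbits have the same dimension, so they are closed. They are then the fibers of $P\to S$. Consequently, \emph{any closed $G$-stable subset of $Y$ that does not contain $P$ can be removed by shrinking}.

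\emph{Step 1: a retraction onto $P$.} Embed $Y$ as a closed subvariety of a representation $V_0$, and choose a $G$-stable complement $Q$ of the tangent bundle of $P$ in $P\times V_0$. The addition map $Q\to V_0$ is \'etale along the zero section. So the preimage $Y'\subset Q$ of $Y$ contains $P$, is \'etale over $Y$ near $P$, and retracts equivariantly onto $P$. Inverting an invariant function equal to $1$ on $P$, we make $Y'\to Y$ \'etale. By Theorem~\ref{luna} we may replace $Y$ by $Y'$.

\emph{Step 2: separating the branches.} Let $\nu:\widetilde D\to Y$ be the normalization of the reduced divisor of $g$. It is finite and unramified, and $\widetilde D$ is smooth. After shrinking, $\nu^{-1}(P)\to P$ is finite \'etale of some degree $k$. Let $\widehat P\to P$ be the $\mathfrak S_k$-torsor of numberings of its fibers. Replace $(G,Y,P)$ by $(G\times\mathfrak S_k,\,Y\times_P\widehat P,\,\widehat P)$; this does not change $X$. Now $\nu^{-1}(P)=P\times\{1,\dots,k\}$, and $G$ acts on the labels through a homomorphism to $\mathfrak S_k$, with kernel $G_1$.

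The variety $\widetilde D\git G_1$ is finite over $X$. Since $\nu$ maps closed orbits to closed orbits, the preimage of $S$ in it is the disjoint union of the sets $(P\times\{i\})\git G_1$. Over the henselization of $\cO_{X,\eta}$, a finite scheme splits into local schemes, one for each point over $\eta$. Group these according to the label $i$. On a suitable \'etale neighborhood of $\eta$ we get a decomposition $\widetilde D=D_1\sqcup\dots\sqcup D_k$, permuted by $G$, such that each $D_i\to Y$ is an isomorphism over $P$. By Nakayama's lemma, $D_i\to Y$ is a closed embedding near $P$, hence everywhere after shrinking.

The group $G$ is transitive on the components of $P$. Replace $P$ by one of them, $Y$ by its preimage under the retraction, and $G$ by its stabilizer; again $X$ is unchanged. Remove the components of $Y$ and of the $D_i$ that miss $P$. The divisor of $g$ is now $\sum m_iD_i$, with $D_i$ smooth and irreducible.

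\emph{Step 3: linearization.} Let $I$ and $I_i$ be the ideals of $P$ and $D_i$. They are $\cO(P)$-modules through the retraction. The sum $\bigoplus I_i/II_i$ is a subbundle of $I/I^2$, and we choose a $G$-stable complement. This decomposes the normal bundle of $P$ as $N=N_1\oplus\dots\oplus N_k\oplus W$. Since the summands are projective, $I\to I/I^2$ has an $\cO(P)$-linear section sending $I_i/II_i$ into $I_i$ for all $i$. The Reynolds operator turns it into an equivariant section with the same property.

This section defines an equivariant map $\phi:Y\to N$ which is the identity on $P$ and is \'etale along $P$. Near $P$, the function $\phi^*x_i$ generates $I_i$. Let $g_0$ be the initial form of $g$ along $P$. It is an invariant function on $N$ as in Definition~\ref{def_model}(2), and $g=u\cdot\phi^*g_0$, where $u$ is invariant, invertible near $P$, and equal to $1$ on $P$. Shrink so that $u$ is a unit, and pass to the \'etale neighborhood on which $u$ has an $|m|$-th root equal to $1$ on $S$. Multiplying $\phi$ by this root gives $g=\phi^*g_0$. By Theorem~\ref{luna}, $X\to N\git G$ is \'etale along $S$, which it identifies with $P\git G$.

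\emph{Step 4: condition (3).} The Lie algebras of the stabilizers form a vector bundle on $P$. Their action on the $N_i$ is a bundle map to $P\times\C^k$, whose image at $p$ is the annihilator of the lattice at $p$. After shrinking, this map has constant rank. Its images form a continuous family of rational subspaces, so they are constant.

Fix $p\in P$ and $a\in L$. For some $n\geq1$, the group $G_p\cap G^\circ$ fixes the function $x^{na}$ on the fiber at $p$. This gives a nonzero $G^\circ$-invariant section of $\bigotimes N_i^{-na_i}$ on the closed orbit $G^\circ p$. By reductivity it extends to a $G^\circ$-invariant section on $P$. Its zero set has finitely many $G$-translates, and we remove them by shrinking. Letting $a$ run over a basis of $L$ gives $y_1,\dots,y_r$.
\end{proof}

\subsection{The motivic volume}

We follow~\cite{NP}. Let $K=\C((s))$, let $\Kb$ be the field of Puiseux series, and let $\fo\subset\Kb$ be its valuation ring. The reduction of an $\fo$-point $p$ is written $\bar p$. A \emph{semialgebraic} subset of a $K$-variety is a set of $\Kb$-points given, on affine open subsets, by a Boolean combination of conditions $\val a\leq\val b$, with $a,b$ regular functions. Images of such sets under morphisms are semialgebraic.

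The ring $K_0^{\hat\mu}(\mathrm{Var}_\C)$ is generated by the quasi-projective varieties with an action of some $\mu_n$. The relations are the scissor relations, and the rule that a linear action on a factor $\C^d$ may be replaced by the trivial one. If $\mu_n$ acts on $Q$, Galois descent from $\C((s^{1/n}))$ gives a $K$-variety $Q^{\tw}$ with $Q^{\tw}(\Kb)=Q(\Kb)$, and $Q(\fo)$ is a semialgebraic subset of it. The sign convention is such that, if $\C^*$ acts on a variety and $g$ is a function of weight $n>0$, then the action of $s^{1/n}$ is an isomorphism
\begin{equation}\label{twist}
\{g=1\}^{\tw}\cong\{g=s\}.
\end{equation}
Finally, $\chi'$ is the additive invariant of Boolean combinations of polyhedra in $\QQ^d$ which equals $1$ on nonempty closed polyhedra. It equals $(-1)^l$ on an open $l$-simplex, and it vanishes on products with an open half-line.

\begin{theo}[Hrushovski--Kazhdan~\cite{HK}; Nicaise--Payne~{\cite[\S2.5, \S3]{NP}}]\label{vol}
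There is a map $\Vol$ from semialgebraic sets to $K_0^{\hat\mu}(\mathrm{Var}_\C)$ which is additive, multiplicative, invariant under semialgebraic bijections, and has the following properties.
\begin{enumerate}
\item If $Q$ is a smooth $\mu_n$-variety, then $Q(\fo)\subset Q^{\tw}$ has volume $[Q]$.
\item For $c\in\QQ$, the set $\{z\in\Kb\mid\val z=c\}$ has volume $\LL-1$.
\item Let $z_1,\dots,z_d$ be units on a $K$-variety, let $\Phi$ be a semialgebraic subset, and let $\Phi_w$ be the fiber of $(\val z_1,\dots,\val z_d):\Phi\to\QQ^d$ over $w$. Then $w\mapsto\Vol(\Phi_w)$ is constructible and $\Vol(\Phi)=\int\Vol(\Phi_w)\,d\chi'$.
\end{enumerate}
\end{theo}

For algebraic $M$ and $f$, the \emph{motivic Milnor fiber} is
$$
\mot=\Vol\{p\in M(\fo)\mid \bar p=0,\ f(p)=s\}.
$$
If $M$ is smooth, it becomes the class of Denef and Loeser once $\LL$ is inverted~\cite[\S2.6]{NP}.

\section{The Main Theorems and Their Proofs}\label{proofs}

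We first compute the local term of each formula and then sum over the strata.

\subsection{The zeta function of a chart}

\begin{lemma}\label{local}
The Lefschetz numbers and the zeta function of the germ $x^m:(V\git G,0)\to(\C,0)$ are
$$
\Lambda(h^j)=\frac{e}{|\Gamma|}\sum_{\varepsilon(\gamma)=\zeta_e^j}\delta(\gamma),\qquad
Z(t)=\prod_{i=0}^{e-1}(1-\zeta_e^it)^{\kappa_i},
$$
where
$$
\kappa_i=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\delta(\gamma)\,\varepsilon(\gamma)^{-i}\in\Z.
$$
\end{lemma}

\begin{proof}
The scalars act on $V\git G$ with positive weights and $x^m$ has weight $|m|$. So the local Milnor fibration is equivalent to the global one. Its fiber is $\{x^m=1\}\subset V\git G$, and $h$ is induced by the scalar $\zeta_{|m|}$.

Scaling $W$ by $c\in[0,1]$ commutes with $G$ and with $h$. It retracts the fiber onto its intersection with $\C^k\git G$. Since $(\C^*)^k\git G^\circ=\Hom(L,\C^*)$, this intersection is $T/\Gamma$, where
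$$
T=\{x^m=1\}=\bigsqcup_{\xi\in\mu_e}\{x^v=\xi\}\ \subset\ \Hom(L,\C^*).
$$
The cohomology of $T/\Gamma$ is $H^*(T,\C)^\Gamma$. Hence $\Lambda(h^j)$ is the average over $\Gamma$ of the Lefschetz numbers of $\gamma^{-1}h^j$ on $T$.

The map $\gamma^{-1}h^j$ multiplies $x^v$ by $\varepsilon(\gamma)^{-1}\zeta_e^j$. If this factor is not $1$, no component of $T$ is preserved and the Lefschetz number is zero. Otherwise all $e$ components are preserved. The forms $d\log x^a$ identify the cohomology of each of them with the exterior algebra of $(L/\Z v)\otimes\C$. These forms are invariant under translations, so the map acts through the action of $\gamma$ on $L$, and each component contributes $\delta(\gamma)$. This proves the first formula.

For the same reason $h^e$ acts trivially on cohomology. The alternating sum of the multiplicities of the eigenvalue $\zeta_e^i$ is therefore $\frac1e\sum_{j=0}^{e-1}\Lambda(h^j)\zeta_e^{-ij}=\kappa_i$.
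\end{proof}

\subsection{A'Campo's formula for reductive resolutions}

As in~\cite{MM}, we pass from local to global by means of the nearby cycles complex $\psi_g\Z$. Let $\pi:X\to M$ be proper and an isomorphism over $M\setminus H$. Proper base change gives isomorphisms
\begin{equation}\label{basechange}
H^q(F,\Z)\cong\mathbb H^q(E,\psi_g\Z)
\end{equation}
compatible with the monodromy. Since $\psi_g\Z$ is constructible, $E$ has a finite stratification along which the local zeta function $Z(g,x)$ is constant. For any such stratification and any points $x_S\in S$, one has
\begin{equation}\label{dimca}
Z(t)=\prod_S Z(g,x_S)^{\chi(S)},
\end{equation}
see~\cite[Th.~6.1.14]{Dimca} and, for singular $M$, \cite[\S2.1]{MM}.

\begin{theo}\label{main}
Let $\pi:X\to M$ be a reductive resolution of $f$. Stratify $E$ as above, and mark with an index $S$ the data of a chart at a point of the stratum $S$.
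\begin{enumerate}
\item For $j\geq0$,
$$
\Lambda(h^j)=\sum_S\chi(S)\,\frac{e_S}{|\Gamma_S|}\sum_{\substack{\gamma\in\Gamma_S\\ \varepsilon_S(\gamma)=\zeta_{e_S}^j}}\det\big(\id-\gamma\mid L_S/\Z v_S\big).
$$
The case $j=0$ gives $\chi(F)$.
\item The monodromy zeta function is
$$
Z(t)=\prod_S\prod_{i=0}^{e_S-1}\big(1-\zeta_{e_S}^i\,t\big)^{\kappa_{S,i}\,\chi(S)}.
$$
\item If the reduced cohomology of $F$ is concentrated in degree $n$, the characteristic polynomial of $h$ on it is
$$
\Delta(t)=\Bigg[\frac1{t-1}\prod_S\prod_{i=0}^{e_S-1}\big(t-\zeta_{e_S}^i\big)^{\kappa_{S,i}\,\chi(S)}\Bigg]^{(-1)^n}.
$$
\end{enumerate}
\end{theo}

\begin{proof}
Item (2) is~\eqref{dimca} combined with Lemma~\ref{local}. If a zeta function is written as $\prod_\lambda(1-\lambda t)^{n_\lambda}$, then $\Lambda(h^j)=\sum_\lambda n_\lambda\lambda^j$. So~\eqref{dimca} also expresses $\Lambda(h^j)$ as the sum of the local Lefschetz numbers with weights $\chi(S)$, which is (1). Item (3) follows from (2).
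\end{proof}

\begin{cor}\label{criterion}
A chart with $r=1$ has zeta function $1-t^{e/\ell}$, where $\ell$ is the order of $\varepsilon$. A chart has zeta function $1$ if and only if $L^\gamma$ has rank at least two for every $\gamma\in\Gamma$.

In particular, formula~\eqref{abelian} holds for arbitrary finite local groups, provided that no element acts as a $k$-cycle on the branches at a point with $k\geq2$. For every chart with a finite group containing such an element, formula~\eqref{abelian} fails for the identity map of $V/G$.
\end{cor}

\begin{proof}
If $r=1$, then $\delta\equiv1$. So $\Lambda(h^j)$ equals $e/\ell$ when $e/\ell$ divides $j$, and it is zero otherwise. In general $\delta\geq0$, so all Lefschetz numbers vanish if and only if $\delta\equiv0$. The remaining assertions follow from~\eqref{cycle}.
\end{proof}

\subsection{The motivic volume of a model}

The quotients that occur in a model are singular. We begin by removing the smoothness assumption from Theorem~\ref{vol}(1).

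\begin{lemma}\label{singular}
For every quasi-projective $\mu_n$-variety $Q$, the subsets $Q(\fo)$ and $Q(\Kb)$ of $Q^{\tw}$ both have volume $[Q]$.
\end{lemma}

\begin{proof}
Both $\Vol Q(\Kb)$ and $[Q]$ are additive in $Q$. They agree when $Q$ is smooth and projective, because then $Q(\Kb)=Q(\fo)$. By equivariant compactification and resolution, they agree for all $Q$.

It remains to see that $Q^\infty=Q(\Kb)\setminus Q(\fo)$ has volume zero. For smooth $Q$ this now follows from Theorem~\ref{vol}(1). In general, let $Q'\to Q$ be a projective equivariant resolution. It is an isomorphism outside a nowhere dense closed invariant subset $B\subset Q$ with nowhere dense preimage $B'$. By the valuative criterion of properness, it induces a bijection $Q'^\infty\setminus B'^\infty\to Q^\infty\setminus B^\infty$. We conclude by induction on the dimension.
\end{proof}

The next lemma replaces the contraction of $W$ in the proof of Lemma~\ref{local}. The idea of discarding half-lines by means of a torus action is taken from~\cite{NP}.

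\begin{lemma}\label{cone}
Let $Q=\Spec\bigoplus_{j\geq0}A_j$ be an affine variety with graded coordinate ring, and let $\rho$ be its retraction onto $Q_0=\Spec A_0$. For every semialgebraic set $\Phi_0\subset Q_0(\fo)$, the set
$$
\Phi=\{p\in Q(\fo)\mid\rho(p)\in\Phi_0,\ \bar p\in Q_0\}
$$
has the same volume as $\Phi_0$.
\end{lemma}

\begin{proof}
Choose generators $u_i$ of the ring over $A_0$, homogeneous of degrees $d_i>0$. Then $\Phi$ is defined by $\rho(p)\in\Phi_0$ and $\val u_i(p)>0$ for all $i$. Its intersection with $Q_0$ is $\Phi_0$.

The complement $Q\setminus Q_0$ is a finite disjoint union of $\C^*$-stable subvarieties of the form $B\times\C^*$, where the action is trivial on $B$ and the coordinate $z$ of the second factor has some weight $d>0$. Indeed, a non-trivially graded domain becomes a ring of Laurent polynomials over its part of degree zero after a suitable homogeneous element is inverted, and one applies noetherian induction.

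On such a piece, $\rho$ factors through $B$. After subdividing $B$, each $u_i$ is either zero or equal to $b_iz^{d_i/d}$ with $b_i$ a unit of $B$. The second case occurs for a nonempty set $J$ of indices. The part of $\Phi$ in this piece is
$$
\Big\{(b,z)\ \Big|\ b\in\Psi,\ \val z>\max_{i\in J}\big(-\tfrac{d}{d_i}\val b_i(b)\big)\Big\},
$$
where $\Psi$ is the preimage of $\Phi_0$ in $B$. Apply Theorem~\ref{vol}(3) to the units $(b_i)_{i\in J}$ and $z$. The fiber over $(w,c)$ has volume $(\LL-1)\Vol(\Psi_w)$ if $c>\max_i(-dw_i/d_i)$, and it is empty otherwise. Partition $\QQ^J$ into constructible sets $C$ on which $\Vol(\Psi_w)$ is constant and the maximum is linear. The region above $C$ is linearly isomorphic to $C\times\QQ_{>0}$, so the integral is zero.
\end{proof}

Consider now a model $(G,N\to P,g)$. The finite group $G/G^\circ$ preserves $L$ and fixes $m$, so it acts on
$$
\Pi=\{w\in\Hom(L,\QQ)\mid w(m)=1,\ w(a)>0\text{ for all nonzero }a\in L\cap\N^k\}.
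$$
The cone spanned by $L\cap\N^k$ is strictly convex, and $m$ lies in its interior in $L\otimes\QQ$. Hence $\Pi$ is the relative interior of a polytope of dimension $r-1$. A \emph{cell} is an open simplex $\sigma\subset\Pi$ of the barycentric subdivision of this polytope. Its stabilizer $G_\sigma$ contains $G^\circ$ and fixes $\sigma$ pointwise. Put
$$
F_\sigma=\{g=1\}\subset U\git G_\sigma,
$$
with $\mu_{|m|}$ acting by scalar multiplication in the fibers of $N$. When the stabilizers of the points of $P$ are finite, the polytope is a simplex, and the cells of dimension $l\geq0$ correspond to the chains $\emptyset\neq I_1\subsetneq\dots\subsetneq I_l\subsetneq\{1,\dots,k\}$ of sets of branches.

\begin{prop}\label{model_volume}
The set $\Phi=\{p\in(N\git G)(\fo)\mid\bar p\in P\git G,\ g(p)=s\}$ has volume $\sum_\sigma(-1)^{\dim\sigma}[F_\sigma]$, where $\sigma$ runs over representatives of the $G$-orbits of cells.
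\end{prop}

\begin{proof}
By Lemma~\ref{cone}, applied to the grading of $\cO(N)^G$ by the degree in $W$, we may assume that $W=0$. Define $\Phi^\circ$ in the same way as $\Phi$, with $G^\circ$ in place of $G$. The map $N\git G^\circ\to N\git G$ is the quotient by the finite group $G/G^\circ$, so $\Phi$ is the set of orbits of this group in $\Phi^\circ$.

Let us describe $\Phi^\circ$. Write $\cO(U)^{G^\circ}=\bigoplus_{a\in\Z^k}A_a$. Then $A_a=0$ for $a\notin L$, as one sees on each fiber. Moreover $\cO(N)^{G^\circ}=\bigoplus_{a\in\N^k}A_a$ and $A_0=\cO(P)^{G^\circ}$. Let $\Omega$ be the set of $\Kb$-points of $U\git G^\circ$ at which all elements of $A_0$ take values in $\fo$. For $p\in\Omega$, define $w_p\in\Hom(L,\QQ)$ by $w_p(a_j)=\val y_j(p)$. If $b\in A_a$, some power of $b$ is the product of an element of $A_0$ and a Laurent monomial in the $y_j$. Therefore
$$
\val b(p)\geq w_p(a),\qquad\text{with equality if $b$ is a unit}.
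$$
Every element of $L$ has a positive multiple which is the degree of a unit. It follows that $p\mapsto w_p$ is equivariant, and that
$$
(U\git G^\circ)(\fo)=\{p\in\Omega\mid w_p=0\},\qquad
\Phi^\circ=\{p\in\Omega\mid g(p)=s,\ w_p\in\Pi\}.
$$

For a cell $\sigma$, let $\Phi_\sigma$ be the image of $\{p\in\Phi^\circ\mid w_p\in\sigma\}$ in $U\git G_\sigma$. The natural maps give a bijection $\bigsqcup_\sigma\Phi_\sigma\to\Phi$, the union being taken over representatives of the orbits. Since $G_\sigma$ fixes $\sigma$ pointwise, $w_p$ is well defined on $\Phi_\sigma$. Up to a linear change of coordinates, it is given by the valuations of the units $\prod_{\gamma\in G_\sigma/G^\circ}\gamma^*y_j$ of $U\git G_\sigma$. By Theorem~\ref{vol}(3), it suffices to show that the fiber $\Phi_{\sigma,w}$ over each $w\in\sigma$ has volume $[F_\sigma]$.

By averaging, extend $w$ to a $G_\sigma$-invariant linear form $(w_1,\dots,w_k)$ on $\QQ^k$. Choose $n\geq1$ with all $nw_i$ integral, and let $\C^*$ act on $N_i$ with weight $nw_i$. This action commutes with $G_\sigma$, and $g$ has weight $n$. Let $Q$ be the variety $\{g=1\}\subset U\git G_\sigma$ with the resulting action of $\mu_n$. The action of $s^{1/n}$ preserves $\Omega$ and adds $w$ to $w_p$. Since $U\git G^\circ\to U\git G_\sigma$ is finite, the isomorphism~\eqref{twist} thus maps $Q(\fo)$ onto $\Phi_{\sigma,w}$. Lemma~\ref{singular} gives
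$$
\Vol(\Phi_{\sigma,w})=\Vol Q(\Kb)=\Vol\{p\in(U\git G_\sigma)(\Kb)\mid g(p)=s\}.
$$
The last set does not depend on $w$. Applying~\eqref{twist} and Lemma~\ref{singular} once more, now to the scalar action, we find that its volume is $[F_\sigma]$.
\end{proof}

\subsection{The formula in the Grothendieck ring}

Let $\pi$ be an algebraic reductive resolution. By Proposition~\ref{normal_form} and noetherian induction, $E$ is a finite disjoint union of locally closed subvarieties $S$ along which $(X,g)$ has a model. Fix any such partition and models, and write $F_{S,\sigma}$ for the varieties $F_\sigma$ of the model along $S$.

\begin{theo}\label{motivic}
In $K_0^{\hat\mu}(\mathrm{Var}_\C)$ one has
$$
\mot=\sum_S\sum_\sigma(-1)^{\dim\sigma}\,[F_{S,\sigma}],
$$
where $\sigma$ runs over representatives of the orbits of cells of the model along $S$.
\end{theo}

\begin{proof}
Since $\pi$ is proper and an isomorphism over $M\setminus H$, it identifies the set that defines $\mot$ with the disjoint union of the sets
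$$
\{p\in X(\fo)\mid\bar p\in S,\ g(p)=s\}.
$$
The ring $\fo$ is henselian with residue field $\C$. So the \'etale maps of Definition~\ref{def_model} give a semialgebraic bijection between this set and the set $\Phi$ of the model along $S$. Now apply Proposition~\ref{model_volume}.
\end{proof}

When no branches are exchanged, the formula takes the shape found by Denef and Loeser, whatever the stabilizers are.

\begin{cor}\label{unpermuted}
Suppose that the support of the divisor of $g$ on $Y$ is a union of smooth $G$-stable hypersurfaces. Then the partition can be chosen so that
$$
\mot=\sum_S(1-\LL)^{r_S-1}\,[\widetilde S],
$$
where $\widetilde S\to S$ is the cyclic \'etale cover whose fibers are the sets of connected components of the fibers of $\{g=1\}\subset U\git G$ over $S$.
\end{cor}

\begin{proof}
The branches in Step 2 of Proposition~\ref{normal_form} can be numbered invariantly, so the group of each model preserves every $N_i$. Then $G_\sigma=G$ for all $\sigma$, and the term of $S$ is $\chi'(\Pi)[F_\sigma]=(-1)^{r-1}[F_\sigma]$. The ring $\cO(U)^G$ is graded by $\Z^k$. At each stage of the noetherian induction, shrink $S$ so that its homogeneous generators become units. Then $\cO(U)^G=\cO(S)[z_1^{\pm1},\dots,z_r^{\pm1}]$, and we may choose the $z_i$ so that $g=uz_1^d$, with $u$ a unit of $S$ and $d\geq1$. Thus $\widetilde S=\{uz_1^d=1\}$, with $\mu_d$ acting on $z_1$, and $\{g=s\}$ is the product of $\widetilde S^{\tw}$ and a split torus of dimension $r-1$. By Lemma~\ref{singular}, $[F_\sigma]=(\LL-1)^{r-1}[\widetilde S]$.
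\end{proof}

\section{Examples and Applications}\label{examples}

\begin{ex}
Let $f=(xy)^m$ on $D_4=\C^2/G$, where $m$ is even and $G$ is the group of order $8$ generated by $(x,y)\mapsto(\zeta_4x,\zeta_4^{-1}y)$ and $(x,y)\mapsto(-y,x)$. The identity map is a reductive resolution. Four elements of $G$ exchange the two branches, and each of them sends $xy$ to $-xy$. So $\Lambda(h^j)=\frac m8\cdot4\cdot2=m$ if $j\equiv m/2\pmod m$, and $\Lambda(h^j)=0$ otherwise. Therefore
$$
Z(t)=\frac{(1-t^{m/2})^2}{1-t^m}.
$$
This is the value found in~\cite[\S5]{MM} by blowing up the origin.
\end{ex}

\begin{ex}
Let $G\subset\mathfrak S_k$ permute the coordinates of $\C^k$, and let $f=x_1\cdots x_k$ on $\C^k/G$. The centralizer of a $k$-cycle has order $k$. So Lemma~\ref{local} and~\eqref{cycle} give $Z(t)=(1-t)^c$, where $c$ is the number of conjugacy classes of $G$ consisting of $k$-cycles. For the cyclic group generated by a $k$-cycle, $c$ is Euler's function $\varphi(k)$. For the alternating group with $k$ even, $c=0$. Thus a multiple point can contribute when its group is abelian, and it can fail to contribute when its group is simple, non-abelian and transitive on the branches.
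\end{ex}

\begin{ex}
Let $G=\C^*\times\Z/a\times\Z/b$ act on $\C^a\oplus\C^b$. The first factor has weights $1$ and $-1$ on the two summands, and the other two permute their coordinates cyclically. The quotient is the variety of $a\times b$ matrices of rank at most one, modulo cyclic permutations of the rows and of the columns. The product of all the entries is
$$f=(x_1\cdots x_a)^b(y_1\cdots y_b)^a.$$
Here $L$ consists of the pairs $(\alpha,\beta)\in\Z^a\times\Z^b$ with $\sum\alpha_i=\sum\beta_j$, and $\varepsilon$ is trivial. One has $\delta(\gamma)=ab$ if both components of $\gamma\in\Z/a\times\Z/b$ are generators, and $\delta(\gamma)=0$ otherwise. Hence
$$
Z(t)=\big(1-t^{\gcd(a,b)}\big)^{\varphi(a)\varphi(b)}.
$$
So for infinite groups a point can contribute although $G$ is not transitive on the branches.
\end{ex}

\begin{ex}
Let $f=x^2-y^2z$ on $\C^3$. The weighted blow-up of type $(3,2,2)$ is the quotient of $Y=(\C^3\setminus0)\times\C$ by $\C^*$ with weights $(3,2,2,-1)$. On $Y$ one has $g=u^6(x^2-y^2z)$, whose divisor has normal crossings. This is an algebraic reductive resolution with $E=\mathbb P(3,2,2)$, and it leaves the double line of $H$ untouched away from the origin.

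The strata in $E\setminus\{f=0\}$ contribute $[\{f=1\}]=\LL(\LL-1)+\LL[\mu_2]$ to $\mot$. The curve $\{f=0\}\subset E$ minus the point $[0:0:1]$ is an affine line, with multiplicities $(6,1)$, and it contributes $(1-\LL)\LL$.

At $[0:0:1]$ the chart is $u^6(x-y)(x+y)$, with $\mu_2$ acting by $(x,y,u)\mapsto(-x,y,-u)$. Two of the three branches are exchanged. The signs $(-1)^{\dim\sigma}$ add up to $-1$ over the fixed cells and to $1$ over the free orbits. So this point contributes $[T]-[T/\mu_2]$, where $T=\{g=1\}$. The functions $a=u^3(x-y)$ and $u$ identify $T$ with $(\C^*)^2$, and the involution becomes $(a,u)\mapsto(a^{-1},-u)$. The contribution is $(\LL-1)^2-\LL(\LL-1)=1-\LL$, rather than the value $(1-\LL)^2$ of an ordinary triple point. Altogether,
$$
\mot=1-\LL+\LL\,[\mu_2].
$$

No element acts as a $3$-cycle, so~\eqref{abelian} applies by Corollary~\ref{criterion}. The loci in $E\setminus\{f=0\}$ with $\ell=1,2,3$ have Euler characteristics $0,0,1$, whence $Z(t)=1-t^2$. This agrees with the known fact that $F\simeq S^2$, with $h=-1$ on $H^2(F)$.
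\end{ex}

\section{The Monodromy on Integral Cohomology}\label{sec_integral}

The preceding invariants are additive, and so they mix the different cohomology groups of $F$. We now recover each group separately. The construction adapts the real oriented blow-up used by A'Campo~\cite{ACampo}; for its toroidal version see~\cite{KN,NO}.

Let $\pi$ be an algebraic reductive resolution, and replace $X$ by the neighborhood $Y\git G$ of $E$. Put $X_0=g^{-1}(0)$. Let $\beta:Y^{\log}\to Y$ be the real oriented blow-up of the local branches of the divisor of $g$, and let $Y^{\mathrm{cl}}\subset Y$ be the union of the closed orbits. Define
$$
X^{\log}=\beta^{-1}(Y^{\mathrm{cl}})/G,
$$
with the quotient topology and the natural map $\tau:X^{\log}\to X$. The function $g/|g|$ extends to a continuous map $X^{\log}\to S^1$. Let $\theta$ be its restriction to $\cA=\tau^{-1}(E)$.

\begin{theo}\label{integral}
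The space $\cA$ is compact and Hausdorff. For every $q$, the sheaf $R^q\theta_*\Z$ is a local system on $S^1$ with stalk $H^q(F,\Z)$ and monodromy $h$. In particular, $H^q(F,\Z)$ is isomorphic to the sheaf cohomology $H^q(\theta^{-1}(1),\Z)$.
\end{theo}

\begin{proof}
Over an affine open subset of $X$, the Kempf--Ness set is a closed subset of $Y$ which is contained in $Y^{\mathrm{cl}}$, meets every closed orbit, and is proper over $X$, see~\cite{Schwarz}. Its preimage under $\beta$ is proper over $X$ and surjects onto $X^{\log}$. Hence $\tau$ is closed with quasi-compact fibers. In particular, it is a homeomorphism over $X\setminus X_0$.

Let $x\in X_0$ and follow the proof of Proposition~\ref{normal_form} with $S=\{x\}$. By Theorem~\ref{luna}, each step that leads from $Y$ to the chart is an \'etale base change of the quotient, the passage to a finite torsor, or the passage from an induced variety $G\times_{G'}Y'$ to $Y'$. None of them changes $X^{\log}$ over a small neighborhood of $x$. So we may assume that $Y=V$ is a chart, with $V^{\log}=(\R_{\geq0}\times S^1)^k\times W$. The arguments of $x_1,\dots,x_k$ define a continuous map
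$$
\alpha:X^{\log}\longrightarrow(S^1)^k/G=\Hom(L,S^1)/\Gamma,
$$
which is bijective on $\tau^{-1}(x)$. It separates the points of this fiber. Therefore $X^{\log}$ is Hausdorff, $\tau$ is proper, and $\cA$ is compact.

Let $B$ be a small weighted ball around $x$ in $V\git G$. Multiplication by scalars in $[0,1]$ retracts $\tau^{-1}(B)$ onto $\tau^{-1}(x)$, so $\alpha$ is a homotopy equivalence on $\tau^{-1}(B)$. It is also one on $B\setminus X_0$. Indeed, using positive scalars and contracting $W$, we can replace $B\setminus X_0$ by
$$
(\C^*)^k/G=\big(\Hom(L,S^1)\times\Hom(L,\R)\big)/\Gamma .
$$
The finite group $\Gamma$ acts affinely on the second factor, which thus contracts equivariantly to a fixed point. It follows that $B\setminus X_0\hookrightarrow\tau^{-1}(B)$ is a homotopy equivalence.

Let $\exp:\R\to S^1$ be the universal cover, and let $\cL$ be the pull-back to $X^{\log}$ of the local system $\exp_*\Z$. The complex $\psi_g\Z$ is the restriction to $X_0$ of the derived direct image of $\cL|_{X\setminus X_0}$. By the previous paragraph, it is isomorphic to $(R\tau_*\cL)|_{X_0}$. Proper base change and~\eqref{basechange} now give $H^q(F,\Z)\cong H^q(\cA,\cL)$, with $h$ corresponding to the deck transformation.

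The adjunction $\exp^*\exp_*\Z\to\Z$ defines a morphism from the constant sheaf on $\R$ with stalk $H^q(\cA,\cL)$ to $\exp^*R^q\theta_*\Z$, compatible with deck transformations. On a stalk over $\xi\in S^1$ it is the map $H^q(\cA,\cL)\to H^q(\theta^{-1}(\xi),\Z)$. To see that this is an isomorphism for all $q$, it suffices by proper base change along $\cA\to E$ to check it with $\cA$ replaced by a fiber $\tau^{-1}(x)$. There $\theta$ is a fiber bundle, since it is equivariant for the scalar action of $S^1$, and its fiber is a compact orbifold. So the infinite cyclic cover of $\tau^{-1}(x)$ retracts onto that fiber, and the claim follows.
\end{proof}

\section{Why Reductive? A Unipotent Quotient}\label{why}

The notion of chart makes sense for any linear algebraic group whose ring of invariants is finitely generated. We show that Lemma~\ref{local} fails in that generality, already for a connected group and one reduced branch. The example is obtained by linearizing a well-known action of Winkelmann~\cite{Winkelmann}.

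Let $V=\C^8$ with coordinates $x_0,\dots,x_7$. The commuting nilpotent linear vector fields
$$
x_1\partial_2+x_3\partial_4+x_2\partial_5+x_4\partial_6+x_0\partial_7,\qquad
x_0\partial_5+x_3\partial_7,\qquad x_0\partial_6-x_1\partial_7
$$
define a representation of the additive group $G=\C^3$. Put $y=x_0x_7+x_1x_6-x_3x_5$. The functions $x_0$, $x_1$, $x_3$ and
$$
b=x_1x_4-x_2x_3,\qquad c=x_1y-x_2(x_0^2+b),\qquad d=x_3y-x_4(x_0^2+b)
$$
are invariant. The first five are algebraically independent, so the six generate the normal domain
$$
A=\C[x_0,x_1,x_3,b,c,d]\,/\,\big(x_3c-x_1d-b(x_0^2+b)\big).
$$

We claim that $\cO(V)^G=A$. On the set $\{x_0x_1\neq0\}$, the functions $x_0,x_1,x_3,b,c,x_2,x_5,x_6$ are coordinates, and the vector fields span the last three directions. So every invariant lies in $A[1/(x_0x_1)]$, and likewise in $A[1/(x_0x_3)]$. Since $\{x_1=x_3=0\}$ has codimension two in $\Spec A$, every invariant lies in $A[1/x_0]$. Finally, $A/(x_0)$ is a domain of dimension four, and $x_1,x_3,b,c$ remain algebraically independent in $\cO(V)/(x_0)$. Thus $A/(x_0)\to\cO(V)/(x_0)$ is injective, so that $A[1/x_0]\cap\cO(V)=A$. This proves the claim.

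Take $f=x_0$ on $\Spec A$. It is homogeneous of degree one, so its monodromy is trivial. Its Milnor fiber is the smooth affine quadric $x_3c-x_1d=b(1+b)$, which has the homotopy type of $S^4$. Hence
$$
Z(t)=(1-t)^2,
$$
whereas an invariant linear form has zeta function $1-t$ for every reductive group.

\section*{Conclusion and Open Questions}

A closed formula of A'Campo type exists for all reductive quotient singularities. For finite groups, the contribution of a multiple point is governed by the cyclic permutations of its branches, and commutativity plays no role.

Theorem~\ref{main} needs only analytic charts. Theorems~\ref{motivic} and~\ref{integral} are stated for algebraic resolutions. By Proposition~\ref{existence}, these exist for every regular function on a reductive quotient of a smooth affine variety, and for algebraic data with finite local groups the quotient presentation required in Definition~\ref{def_res} is automatic. For infinite local groups we do not know whether the two theorems have analogues that use the charts alone.

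\end{document}
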